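\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{H^\infty}
\newcommand{\Ho}{H^\infty_0}
\newcommand{\Ll}{L_{\log}}
\newcommand{\dcl}[1]{\langle #1\rangle}
\newcommand{\colsum}[1]{\mathcal Z\oplus^{col}\Big(\bigoplus_i^{col}#1\Big)}

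\begin{document}

\title[Beurling's theorem without domination]{A non-commutative Beurling theorem without domination of the trace norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, 47A15; Secondary 30H10, 46A16}
\keywords{Unitarily invariant norm, quasi-norm, subdiagonal algebra, change of density, Szeg\H o condition, Beurling's theorem}

\begin{abstract}
Let $\Hi$ be a finite maximal subdiagonal subalgebra, with diagonal $\D$, of a von Neumann algebra $\M$. Chen, Hadwin and Shen described the closed $\Hi$-invariant subspaces of $L^\alpha(\M,\tau)$ when $\alpha$ is a continuous unitarily invariant norm that dominates $\|\cdot\|_1$. We describe them for every continuous unitarily invariant norm or quasi-norm, with no domination hypothesis. The description involves one central weight, which depends only on $\alpha$. We then show that, when $L^\alpha(\M,\tau)$ is a space of measurable operators, the unweighted conclusion of Chen, Hadwin and Shen holds if and only if $\alpha$ is continuous and $\D\cap[\Ho]_\alpha=\{0\}$. For continuous quasi-norms, both results are extended to semifinite algebras. The main tool is a change of density theorem for quasi-Banach modules of measurable operators. It also shows that, in the finite case, the lattice of invariant subspaces is the same for all continuous quasi-norms that are invariant on the right.
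\end{abstract}
\maketitle

\section{Introduction}

By Beurling's theorem \cite{B}, in the form given to it by Helson and Lowdenslager, a closed shift-invariant subspace of $L^2(\mathbb T)$ is either $\chi_EL^2(\mathbb T)$ for a measurable set $E$, or $\psi H^2$ for a unimodular function $\psi$. In a weighted space $L^2(w\,d\theta)$, with $w>0$ integrable, the subspaces of the second kind become $\psi w^{-1/2}H^2$. By Szeg\H o's theorem, these are unimodular multiples of the closure of the analytic polynomials exactly when $\log w$ is integrable. We show that the same picture is valid for all continuous unitarily invariant norms on a finite von Neumann algebra.

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Arveson's non-commutative $\Hi$ \cite{Arv} is a weak* closed unital subalgebra of $\M$ such that $\Hi+(\Hi)^*$ is weak* dense in $\M$ and the trace preserving conditional expectation $\Phi$ onto $\D=\Hi\cap(\Hi)^*$ is multiplicative on $\Hi$. Such an algebra is called a finite maximal subdiagonal subalgebra. Put $\Ho=\Hi\cap\ker\Phi$, and call a subspace $\W$ \emph{invariant} if $\W\Hi\subseteq\W$. Blecher and Labuschagne \cite{BL2} determined the closed invariant subspaces of $L^p(\M,\tau)$ for $1\le p\le\infty$. Sager \cite{Sag} extended their result to $0<p\le\infty$ and to semifinite traces.

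For a unitarily invariant norm $\alpha$ on $\M$, let $L^\alpha=L^\alpha(\M,\tau)$ be the completion of $\M$, let $[\,\cdot\,]_\alpha$ denote closed linear span, and put $H^\alpha=[\Hi]_\alpha$. Chen, Hadwin and Shen \cite{CHS} proved that \emph{if $\alpha$ is normalized and continuous and $\alpha\ge\|\cdot\|_1$, then each closed invariant subspace of $L^\alpha$ has the form
\begin{equation}\label{eq:B}
\W=\colsum{u_iH^\alpha},
\end{equation}
where $\Z=[\Z\Ho]_\alpha$ and the $u_i$ are partial isometries with $u_i^*u_i\in\D$} (see Definition \ref{def:col}).

The hypotheses have since been weakened in three ways. Fan, Hadwin and Liu \cite{FHL2} require only that $\alpha(x)\ge\tau(w|x|)$ for some positive $w\in L^1$ with nonzero Fuglede--Kadison determinant. They had earlier treated the circle \cite{FHL1}, where they singled out log-integrability of the dominated density as the dividing line and analyzed the weighted $L^p$-spaces. Hadwin, Liu and Sager \cite{HLS} keep domination, drop continuity, and consider subspaces that are closed in a weak topology. Liu and Sager \cite{LS} allow semifinite traces and assume domination on each corner of finite trace. Each of these extensions uses convexity and a lower bound for $\alpha$ by an $L^1$-norm.

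Our first result needs neither. We work with $p$-norms, $0<p\le1$, which cover all quasi-norms up to equivalence.

\begin{restated}{thm:main}
Let $\alpha$ be a continuous unitarily invariant $p$-norm on $\M$. There is a central operator $g\ge I$ in $L^\alpha$, independent of $\Hi$, such that a closed subspace $\W$ of $L^\alpha$ is invariant if and only if
\[
\W=\colsum{u_i[g\Hi]_\alpha}.
\]
\end{restated}

The second result determines exactly when \eqref{eq:B} holds. We call $\alpha$ \emph{closable} if $L^\alpha$ embeds in the algebra of measurable operators, so that the products in the definition of a column sum make sense. Continuous $p$-norms are always closable.

\begin{restated}{thm:iff}
Let $\alpha$ be a closable unitarily invariant $p$-norm on $\M$. Every closed invariant subspace of $L^\alpha$ has the form \eqref{eq:B} if and only if $\alpha$ is continuous and $\D\cap[\Ho]_\alpha=\{0\}$.
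\end{restated}

We refer to the last requirement as the \emph{Szeg\H o condition}. It amounts to local log-integrability of the elements of $L^\alpha$ (Theorem \ref{thm:szego}). Even for norms it is strictly weaker than the hypothesis of \cite{FHL2}, and a change of trace does not close the gap (Example \ref{ex:gap}).

The space $L^\alpha$ may have no nonzero continuous functionals, so we cannot use the duality arguments of \cite{CHS}. They are replaced by the following theorem, in which a \emph{module} is a $p$-Banach right $\M$-module of measurable operators (Definition \ref{def:module}).

\begin{restated}{thm:density}
Every module $X$ contains an operator $g\ge I$ such that $x\mapsto g^{-1}x$ is bounded from $X$ into $L^r(\M,\tau)$ for all $0<r<p$. If $X$ is a bimodule, then $g$ can be chosen central.
\end{restated}

The commutative ancestors of this statement are the theorems of Lozanovskii \cite{Lo} and Nikishin \cite{Ni}. The idea of maximizing a logarithmic integral or a determinant over a unit ball is familiar from \cite{Gi} and \cite{Le}. Here the determinant may be unbounded on the ball, and there is no convexity or compactness. We therefore use a truncated determinant and work at one scale at a time.

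One consequence is that, in every module, the invariant subspaces that are closed under dominated convergence correspond bijectively to the weak* closed invariant subspaces of $\M$ (Theorem \ref{thm:lattice}). This needs neither continuity nor invariance on the left. For continuous $p$-norms we also extend Theorems \ref{thm:main} and \ref{thm:iff} to semifinite traces, which removes the local domination assumed in \cite{LS}. The lattice correspondence and the necessity of continuity are proved only for finite traces.

Section 2 introduces $p$-norms and modules, and Section 3 proves the change of density theorem. Section 4 contains two factorization lemmas and the characterization of the Szeg\H o condition. The main results are proved in Section 5 and extended to semifinite algebras in Section 6.

\section{Unitarily invariant $p$-norms and modules over finite von Neumann algebras}

Until Section 6, $\tau$ is a faithful normal tracial state on $\M$. We write $\Mt$ for the complete topological $*$-algebra of closed densely defined operators affiliated with $\M$, with the topology of convergence in measure. A sequence $x_n$ tends to $0$ in measure if and only if there are projections $q_n$ with $\tau(I-q_n)\to0$ and $\|x_nq_n\|\to0$. The singular numbers
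\[
\mu_t(x)=\inf\{s\ge0:\tau(\chi_{(s,\infty)}(|x|))\le t\}
\]
satisfy $\mu_t(x^*)=\mu_t(x)$, $\mu_t(ax)\le\|a\|\mu_t(x)$ and $\|x\|_r^r=\int_0^1\mu_t(x)^r\,dt$; see \cite{FK}. An operator is \emph{central} if it is affiliated with the center of $\M$. The determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on $\M$ \cite{FuK,Arv}.

We say that $a_n\to a$ \emph{boundedly} if $\sup_n\|a_n\|<\infty$ and $\|a_n-a\|_2\to0$. For a bounded sequence this is equivalent to convergence in measure, and it implies weak* convergence.

\subsection{Invariant $p$-norms}

Fix $0<p\le1$. A \emph{$p$-norm} satisfies the axioms of a norm, with the triangle inequality replaced by $\alpha(x+y)^p\le\alpha(x)^p+\alpha(y)^p$.

\begin{definition}
A $p$-norm $\alpha$ is \emph{right invariant} if $\alpha(xb)\le\alpha(x)\|b\|$ for all $b\in\M$. It is \emph{unitarily invariant} if $\alpha(axb)\le\|a\|\alpha(x)\|b\|$ for all $a,b\in\M$. A $p$-norm on $\M$ is \emph{continuous} if $\alpha(e)\to0$ as $\tau(e)\to0$, where $e$ runs over the projections.
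\end{definition}

\begin{remark}
Each contraction in $\M$ is the average of two unitaries. So for norms, unitary invariance in this sense is equivalent to $\alpha(uxv)=\alpha(x)$ for all unitaries $u,v$. If a quasi-norm satisfies the latter identity, the Aoki--Rolewicz theorem \cite{KPR} gives an equivalent $p$-norm $\gamma$ for some $p$. Then $\sup\{\gamma(axb):\|a\|,\|b\|\le1\}$ is an equivalent unitarily invariant $p$-norm.
\end{remark}

\begin{definition}\label{def:module}
A \emph{module} is a linear space $X$ with $\M\subseteq X\subseteq\Mt$ and $X\M\subseteq X$, equipped with a complete right invariant $p$-norm $\alpha$ for which the inclusion $X\to\Mt$ is continuous. It is a \emph{bimodule} if also $\M X\subseteq X$ and $\alpha$ is unitarily invariant.

A right invariant $p$-norm $\alpha$ on $\M$ is \emph{closable} if the inclusion $\M\to\Mt$ extends to a continuous injection of the completion $L^\alpha$ into $\Mt$. In that case $L^\alpha$ is a module.
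\end{definition}

\begin{example}
The spaces $L^q(\M,\tau)$, $0<q\le\infty$, are bimodules. If $w_1,w_2\in\M$ are injective and $0<q,s<\infty$, then $\|w_1x\|_q+\|w_2x\|_s$ is a continuous right invariant $p$-norm with $p=\min(1,q,s)$. It is unitarily invariant when $w_1$ and $w_2$ are central.
\end{example}

We shall use the following consequence of right invariance. Let $h=(\sum_{j=1}^nx_jx_j^*)^{1/2}$ and $c_j=h^{-1}x_j$, the inverse being taken in $\Mt$ on the support of $h$. Then $\sum_jc_jc_j^*\le I$ and $h=\sum_jx_jc_j^*$. Hence $h$ belongs to any right $\M$-submodule of $\Mt$ containing the $x_j$, and
\begin{equation}\label{eq:row}
\|h^{-1}x_j\|\le1,\qquad \alpha(h)^p\le\sum_j\alpha(x_j)^p .
\end{equation}

\begin{proposition}\label{prop:closable}
A continuous right invariant $p$-norm $\alpha$ on $\M$ is closable. If $x\in L^\alpha$ and $a_n\to a$ boundedly, then $\alpha(xa_n-xa)\to0$.
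\end{proposition}

\begin{proof}
For $y\in\M$ and $f=\chi_{(\varepsilon,\infty)}(|y^*|)$, the decomposition $y=fy+(I-f)y$ gives
\[
\alpha(y)^p\le\alpha(f)^p\|y\|^p+\alpha(I)^p\varepsilon^p .
\]
Thus $\alpha(y_n)\to0$ whenever $y_n\to0$ boundedly. This proves the second assertion for $x\in\M$, and the general case follows by density.

Next, let $x_j\in\M$ with $\sum_j\alpha(x_j)^p<\infty$. We claim that $(x_j)$ is bounded in measure. Put $h_n=(I+\sum_{j\le n}x_jx_j^*)^{1/2}$. By \eqref{eq:row}, $C=\sup_n\alpha(h_n)$ is finite. Let $b$ be the limit of the decreasing sequence $h_n^{-2}$, and let $e$ be the kernel projection of $b$. Then $\|h_n^{-1}e\|_2\to0$, so there are projections $q_n$ with $\tau(I-q_n)\to0$ and $\|h_n^{-1}eq_n\|\to0$. Consequently
\[
\alpha(e)^p\le C^p\|h_n^{-1}eq_n\|^p+\alpha(e(I-q_n))^p\to0 .
\]
So $e=0$, and $b$ is invertible in $\Mt$. Since $\|b^{1/2}x_n\|\le\|h_n^{-1}x_n\|\le1$, the claim follows.

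If $\alpha(y_n)\to0$, then each subsequence has a further subsequence $(y_{n_j})$ such that the claim applies to $x_j=jy_{n_j}$. Hence $y_n\to0$ in measure, and the inclusion extends continuously to $L^\alpha$.

For injectivity, let $(y_n)\subseteq\M$ be $\alpha$-Cauchy and tend to $0$ in measure. Choose projections $q_n$ with $\tau(I-q_n)\to0$ and $\|y_nq_n\|\to0$. In the inequality
\[
\alpha(y_n)^p\le\alpha(y_nq_n)^p+\alpha(y_n-y_m)^p+\alpha(y_m(I-q_n))^p
\]
let $n\to\infty$ and then $m\to\infty$. We obtain $\alpha(y_n)\to0$.
\end{proof}

\subsection{Subspaces closed under dominated convergence}

\begin{definition}
A subspace $\W$ of a module $X$ is \emph{$d$-closed} if $xa\in\W$ whenever $x\in X$, $a_n\to a$ boundedly, and $xa_n\in\W$ for all $n$. We write $\dcl{S}$ for the smallest $d$-closed subspace containing $S$.
\end{definition}

If $\alpha$ is continuous, every closed subspace of $L^\alpha$ is $d$-closed by Proposition \ref{prop:closable}. If $Y\subseteq\Mt$ and $YX\subseteq L^1$, then every subspace that is closed in the topology $\sigma(X,Y)$ of trace duality is $d$-closed. This is the kind of closedness used in \cite{HLS}.

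\begin{lemma}\label{lem:d}
Let $X$ be a module, $S\subseteq X$, $b\in\M$ and $g\in X$.
\begin{enumerate}
\item[(i)] $\dcl{0}=\{0\}$ and $\dcl{S}b\subseteq\dcl{Sb}$. In a bimodule, also $b\dcl{S}\subseteq\dcl{bS}$.
\item[(ii)] If $\W$ is $d$-closed, then $\{y\in\M:gy\in\W\}$ is weak* closed. Hence for $T\subseteq\M$, the space $\dcl{gT}$ is unchanged when $T$ is replaced by its weak* closed span.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The zero subspace is $d$-closed because multiplication is continuous in measure. The preimage of a $d$-closed subspace under $x\mapsto xb$ or $x\mapsto bx$ is $d$-closed, which gives the two inclusions.

(ii) The unit ball of this subspace is convex and closed in $L^2$. It is therefore weakly closed in $L^2$, and so weak* closed in $\M$. Apply the Krein--\v Smulian theorem.
\end{proof}

\section{A change of density for modules}

\subsection{An estimate at one scale}

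Put $\kappa=\exp(6/p)$ and $\lambda=(2\kappa)^{1/2}$.

\begin{lemma}\label{lem:scale}
Let $X$ be a module and $0<t<1$. There is a positive $h\in X$ with bounded inverse such that $\alpha(h)\le1$ and
\[
\mu_t(h^{-1}x)\le\lambda t^{-1/p}\alpha(x)\qquad(x\in X).
\]
\end{lemma}

\begin{proof}
Bounded subsets of $X$ are bounded in measure, so there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
\tau\big(\chi_{(\delta^{-1/2},\infty)}(|k|)\big)\le t/2\qquad\text{whenever }\alpha(k)^p\le2 .
\end{equation}
For positive $k\in X$ with bounded inverse, define
\[
\Psi(k)=\tau\big(\log(k^{-2}+\delta I)\big)\ge\log\delta .
\]
Let $m$ be the infimum of $\Psi$ over those $k$ with $\alpha(k)\le1$. Choose one of them, $h$, with $\Psi(h)<m+t$.

Let $\alpha(x)^p\le t$ and $y=h^{-1}x$. By homogeneity, it suffices to prove $\mu_t(y)\le\lambda$. Put $k=(h^2+xx^*)^{1/2}$. Then $\alpha(k)^p\le1+t$ by \eqref{eq:row}, and
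\begin{equation}\label{eq:k}
k^{-2}=h^{-1}(I+yy^*)^{-1}h^{-1}\le h^{-2}.
\end{equation}
With $c=(1+t)^{1/p}$ we have $m\le\Psi(k/c)\le\Psi(k)+2\log c$. Therefore
\begin{equation}\label{eq:upper}
\Psi(h)-\Psi(k)<t+2t/p\le3t/p .
\end{equation}

Suppose that $f=\chi_{(\lambda,\infty)}(|y^*|)$ has trace greater than $t$. Let $q_1$ be the kernel projection of $(I-f)h^{-1}$, let $q_2=\chi_{[0,\delta^{-1/2}]}(k)$, and put $q=q_1\wedge q_2$. Since $\tau(q_1)\ge\tau(f)$, it follows from \eqref{eq:delta} that $\tau(q)>t/2$. Set $S=h^{-2}+\delta I$ and $T=k^{-2}+\delta I$. If $\xi$ is in the range of $q$, then $\delta\|\xi\|^2\le(k^{-2}\xi,\xi)$ and $h^{-1}\xi$ is in the range of $f$. So \eqref{eq:k} gives
\[
(T\xi,\xi)\le2(k^{-2}\xi,\xi)\le2\lambda^{-2}\|h^{-1}\xi\|^2\le\kappa^{-1}(S\xi,\xi).
\]
Thus $R=T^{-1/2}ST^{-1/2}$ satisfies $R\ge I$, and $(R\eta,\eta)\ge\kappa\|\eta\|^2$ on the range of $T^{1/2}q$. The projection onto this range has trace $\tau(q)$, and its meet with $\chi_{[1,\kappa)}(R)$ is zero. Hence $\tau(\chi_{[\kappa,\infty)}(R))>t/2$. By multiplicativity of $\Delta$,
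\[
\Psi(h)-\Psi(k)=\tau(\log R)>\frac t2\log\kappa=\frac{3t}p ,
\]
contrary to \eqref{eq:upper}. So $\tau(f)\le t$, and $\mu_t(y)\le\lambda$.
\end{proof}

\subsection{Existence of weights}

\begin{theorem}\label{thm:density}
Every module $X$ contains an operator $g\ge I$ such that, for each $0<r<p$, there is a constant $C_r$ with
\[
\|g^{-1}x\|_r\le C_r\,\alpha(x)\qquad(x\in X).
\]
If $X$ is a bimodule, then $g$ can be chosen central.
\end{theorem}

\begin{proof}
For $n\ge1$, let $h_n$ be given by Lemma \ref{lem:scale} with $t=2^{-n}$. Put $x_0=I$ and $x_n=n^{-2/p}h_n$, so that $\sum_n\alpha(x_n)^p<\infty$. By \eqref{eq:row}, $(\sum_{n=N}^{N'}x_n^2)^{1/2}$ tends to $0$ in $X$, and hence in measure, as $N,N'\to\infty$. So $\sum_nx_n^2$ converges in measure to $g^2$ for some $g\ge I$. The operators $g^{-1}x_n$ are contractions. The series $\sum_nx_n(g^{-1}x_n)^*$ therefore converges in $X$, and its sum in $\Mt$ is $g$. Thus $g\in X$. For $2^{-n}\le t<2^{1-n}$,
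\[
\mu_t(g^{-1}x)\le\|g^{-1}h_n\|\,\mu_{2^{-n}}(h_n^{-1}x)\le\lambda\,(n^22^n)^{1/p}\alpha(x).
\]
Since $\sum_n2^{-n}(n^22^n)^{r/p}<\infty$ for $r<p$, the first assertion follows.

Now let $X$ be a bimodule. Its central elements form a module over the center of $\M$. Let $g$ be given by the first part for this module, and fix $r<p$. Then $\tau(z)\le C_r^r\alpha(gz)^r$ for all central projections $z$.

Let $e$ be any projection in $\M$, let $e^\natural$ be its center-valued trace, and put $z_j=\chi_{(2^{-j},2^{1-j}]}(e^\natural)$ for $j\ge1$. By the comparison theorem, any projection $q$ has a subprojection $f\precsim e$ with $f^\natural=\min(q^\natural,e^\natural)$. Removing such subprojections from $z_j$ one after another, we write $z_j$ as a sum of $2^j$ projections $f\precsim e$. Each of them satisfies $\alpha(gf)\le\alpha(ge)$, because $g$ is central. So $\alpha(gz_j)\le2^{j/p}\alpha(ge)$, and
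\[
\tau(e)\le\sum_{j\ge1}2^{1-j}\tau(z_j)\le K_r\,\alpha(ge)^r,\qquad K_r=C_r^r\sum_{j\ge1}2^{1-j+jr/p}<\infty .
\]
Given $x\in X$ and $s>0$, take $e=\chi_{(s,\infty)}(|g^{-1}x|)$. Then $e=cg^{-1}x$ for some $c\in\M$ with $\|c\|\le1/s$. Hence $ge=cx$ and $\tau(e)\le K_r(\alpha(x)/s)^r$. It follows that $\mu_t(g^{-1}x)\le(K_r/t)^{1/r}\alpha(x)$. This holds for every $r<p$, and integration gives the required bounds.
\end{proof}

Let $\Ll$ be the set of $x\in\Mt$ with $\|x\|_{\log}=\tau(\log(I+|x|))<\infty$. With the metric $\|x-y\|_{\log}$ it is a topological $*$-algebra, and the inclusions $L^r\subseteq\Ll\subseteq\Mt$ are continuous; see \cite[Section 4]{DSZ}. (The diffuseness assumed there is removed by tensoring with $L^\infty[0,1]$.) Closed spans in $\Ll$ are denoted by $[\,\cdot\,]_{\log}$.

\begin{definition}
A \emph{weight} for a module $X$ is an operator $g\ge I$ in $X$ such that $x\mapsto g^{-1}x$ maps $X$ continuously into $\Ll$.
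\end{definition}

By Theorem \ref{thm:density}, every module has a weight, and every bimodule has a central weight.

\section{Non-commutative Hardy spaces and the Szeg\H o condition}

\subsection{Known facts about subdiagonal algebras}

From now on $\Hi$ is a finite maximal subdiagonal subalgebra of $\M$. In the next lemma, (i) is from \cite{Arv}, (ii) is from \cite{La}, (iii) is from \cite{Arv,Ex}, and (iv) is from \cite{Sai}. See also \cite{BL1} for (i)--(iii).

\begin{lemma}\label{lem:known}\leavevmode
\begin{enumerate}
\item[(i)] Each positive invertible element of $\M$ equals $a^*a$ for some $a$ with $a,a^{-1}\in\Hi$.
\item[(ii)] If $a,a^{-1}\in\Hi$, then $\Delta(\Phi(a))=\Delta(a)$.
\item[(iii)] $\Hi=\{x\in\M:\tau(xa)=0\text{ for all }a\in\Ho\}$.
\item[(iv)] If $v\in\M$ and $v^{-1}\in L^2$, then $v=aw$ with $a\in\Hi$ and $w\in\M$ unitary.
\end{enumerate}
\end{lemma}

\subsection{Two factorization lemmas}

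Making an operator bounded by multiplying it by an analytic factor is the method of \cite{Sai} and \cite{CHS}. We need a quantitative version, modeled on a device of Hoffman and Wermer for uniform algebras (see \cite{Ga}).

\begin{lemma}\label{lem:cutoff}
For each $x\in\Ll$ there is $a\in\Hi$ with
\[
\|a\|\le1,\qquad\|xa\|\le1,\qquad\|I-a\|_2^2\le2\|x\|_{\log}.
\]
\end{lemma}

\begin{proof}
First let $x\in\M$. By Lemma \ref{lem:known}(i), there is an invertible element $a$ of $\Hi$ with $a^*(I+x^*x)a=I$. This gives the first two inequalities. Multiplying $a$ on the right by a unitary of $\D$, we may assume that the invertible operator $\Phi(a)$ is positive. By Lemma \ref{lem:known}(ii),
\[
\tau(a)=\tau(\Phi(a))\ge1+\tau(\log\Phi(a))=1-\tfrac12\tau(\log(I+x^*x))\ge1-\|x\|_{\log}.
\]
Hence $\|I-a\|_2^2\le2-2\tau(a)\le2\|x\|_{\log}$.

In general, let $a_n$ be obtained in this way for $x_n=\min(|x|,n)$, and let $a$ be a weak* cluster point of $(a_n)$. We have $\|x_ma_n\|\le1$ for $n\ge m$. Both $\|\cdot\|$ and $\|\cdot\|_2$ are weak* lower semicontinuous, so $a$ satisfies the first and third inequalities, and $\|x_ma\|\le1$ for all $m$. Letting $m\to\infty$ gives $\|xa\|\le1$.
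\end{proof}

Applying the lemma to $x/n$, we obtain $a_n\in\Hi$ such that $a_n\to I$ boundedly and $xa_n\in\M$. We call such $a_n$ \emph{cutoffs} for $x$.

\begin{corollary}\label{cor:log}
If $\N$ is a weak* closed invariant subspace of $\M$, then $[\N]_{\log}\cap\M=\N$.
\end{corollary}

\begin{proof}
Let $y_n\in\N$, $y\in\M$ and $\|y_n-y\|_{\log}\to0$. Let $a_n$ be given by Lemma \ref{lem:cutoff} for $y_n-y$. The elements $y_na_n=(y_n-y)a_n+ya_n$ lie in $\N$, have norm at most $1+\|y\|$, and converge to $y$ in measure. So $y\in\N$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $h\in\M$ be central, positive and invertible. Then $\Phi(\log h)$ lies in the center of $\D$, and there is $a\in\Hi$ with $|a|=h$ and $\Phi(a)=\exp\Phi(\log h)$.
\end{lemma}

\begin{proof}
Choose $a$ invertible in $\Hi$ with $|a|=h$. Multiplying on the left by a unitary of $\D$, we may assume that $b=\Phi(a)$ is positive. Write $a=uh$ with $u$ unitary. For self-adjoint $d\in\D$, the operator $ada^{-1}=udu^*$ is a self-adjoint element of $\Hi$. It therefore lies in $\D$, and equals $\Phi(ada^{-1})=bdb^{-1}$. Since $bdb^{-1}$ is self-adjoint, $b^2d=db^2$. Thus $b$ is in the center of $\D$, and $a$ commutes with $\D$.

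For a projection $e\in\D$, the operator $ae+I-e$ is now invertible in $\Hi$ and has modulus $he+I-e$. Lemma \ref{lem:known}(ii) gives $\tau(e\log b)=\tau(e\log h)$. As $e$ is arbitrary, $\log b=\Phi(\log h)$.
\end{proof}

\subsection{Characterizations of the Szeg\H o condition}

\begin{theorem}\label{thm:szego}
For a closable unitarily invariant $p$-norm $\alpha$ on $\M$, the following are equivalent.
\begin{enumerate}
\item $\D\cap[\Ho]_\alpha=\{0\}$.
\item There are orthogonal projections $e_k\in\D$ with sum $I$ such that $L^\alpha e_k\subseteq\Ll$ for all $k$.
\item $[\N]_\alpha\cap\M=\N$ for every weak* closed invariant subspace $\N$ of $\M$.
\end{enumerate}
The projections in {\rm(2)} may be chosen in the center of $\D$.
\end{theorem}

\begin{proof}
Let $g$ be a central weight for $L^\alpha$. For a projection $e$ we have $ge\in L^\alpha e$ and $xe=(g^{-1}x)(ge)$. Hence
\begin{equation}\label{eq:good}
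L^\alpha e\subseteq\Ll\iff\tau(e\log g)<\infty,
\end{equation}
and in this case $x\mapsto xe$ is continuous from $L^\alpha$ to $\Ll$.

(1)$\Rightarrow$(2). Put $g_n=\min(g,n)$ and $b_n=\exp\Phi(\log g_n)$. By Lemma \ref{lem:central}, there are $a_n\in\Hi$ with $|a_n|=g_n$ and $\Phi(a_n)=b_n$. The $b_n^{-1}$ are contractions in the center of $\D$, and they decrease to some $c\ge0$.

Suppose that $c$ has a nonzero kernel. By Egorov's theorem, there is a nonzero projection $e$ in the center of $\D$ with $\|b_n^{-1}e\|\to0$. Then $e-a_nb_n^{-1}e\in\Ho$, and since $\|g^{-1}a_n\|\le1$,
\[
\alpha(a_nb_n^{-1}e)\le\alpha(g)\|b_n^{-1}e\|\to0 .
\]
This contradicts (1). So the projections $e_k=\chi_{(1/(k+1),1/k]}(c)$, $k\ge1$, have sum $I$. Moreover,
\[
\tau(e_k\log g)=\lim_n\tau(e_k\log b_n)\le\log(k+1),
\]
and \eqref{eq:good} applies.

(2)$\Rightarrow$(3). If $y\in[\N]_\alpha\cap\M$, then $ye_k\in[\N]_{\log}\cap\M=\N$ by Corollary \ref{cor:log}. Summing over $k$ gives $y\in\N$.

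(3)$\Rightarrow$(1). Take $\N=\Ho$.
\end{proof}

\section{Beurling's theorem for finite von Neumann algebras}

\subsection{The lattice of invariant subspaces}

The following result extends the density theorem of \cite{CHS} to all modules.

\begin{theorem}\label{thm:lattice}
Let $X$ be a module and let $g$ be a weight for $X$. Then
\[
\N\longmapsto\dcl{g\N}=X\cap g[\N]_{\log}
\]
is a lattice isomorphism from the weak* closed invariant subspaces of $\M$ onto the $d$-closed invariant subspaces of $X$. Its inverse is $\W\mapsto\{y\in\M:gy\in\W\}$.

If $X=L^\alpha$ for a continuous right invariant $p$-norm $\alpha$, then an invariant subspace is $d$-closed if and only if it is closed. In that case $\dcl{S}=[S]_\alpha$ for every invariant subspace $S$.
\end{theorem}

\begin{proof}
Let $\N$ be weak* closed and invariant, and put $V=X\cap g[\N]_{\log}$. Since $g$ is a weight and multiplication in $\Ll$ is continuous, $V$ is invariant, closed and $d$-closed. By Corollary \ref{cor:log}, $\{y\in\M:gy\in V\}=\N$.

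Next let $\W$ be any $d$-closed invariant subspace, and put $\N_{\W}=\{y\in\M:gy\in\W\}$. This space is invariant, and it is weak* closed by Lemma \ref{lem:d}. If $x\in\W$ and $a_n$ are cutoffs for $g^{-1}x$, then $xa_n\in g\N_{\W}$. So $x\in\dcl{g\N_{\W}}$, and therefore $\W=\dcl{g\N_{\W}}$. In particular $V=\dcl{g\N}$. The two maps are thus inverse to each other, and both preserve inclusion.

We have also shown that every $d$-closed invariant subspace is closed. For continuous $\alpha$, the converse follows from Proposition \ref{prop:closable}. The last assertion holds because $\dcl{S}$ and $[S]_\alpha$ are both invariant.
\end{proof}

\subsection{Main results}

\begin{definition}\label{def:col}
Let $X$ be a bimodule, let $g\in X$ be central, and put $H=[g\Hi]_\alpha$. We write
\[
\W=\colsum{u_iH}
\]
if the following hold:
\begin{enumerate}
\item[(a)] the $u_i\in\M$ are partial isometries, $u_i^*u_i\in\D$, and $u_j^*u_i=0$ for $i\ne j$;
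\item[(b)] $\Z$ is a subspace of $X$ with $\Z=[\Z\Ho]_\alpha$ and $u_i^*\Z=\{0\}$ for all $i$;
\item[(c)] $\W=[\Z\cup\bigcup_iu_iH]_\alpha$.
\end{enumerate}
\end{definition}

Put $P=I-\sum_iu_iu_i^*$. These conditions give $u_i^*\W\subseteq H$ and $P\W\subseteq\Z$, and $P$ fixes $\Z$. So left multiplications by $u_iu_i^*$ and by $P$ are contractive projections of $\W$ onto $u_iH$ and onto $\Z$. For $g=I$ this is exactly the decomposition obtained in \cite{CHS}.

\begin{lemma}[Blecher and Labuschagne \cite{BL2}]\label{lem:BL}
Let $\N$ be a weak* closed invariant subspace of $\M$. There are partial isometries $u_i$ satisfying {\rm(a)} and a subspace $\Z_1$ of $\M$ such that $u_i^*\Z_1=\{0\}$ for all $i$, $\Z_1$ is the weak* closed span of $\Z_1\Ho$, and $\N$ is the weak* closed span of $\Z_1$ and the spaces $u_i\Hi$.
\end{lemma}

\begin{lemma}\label{lem:decomp}
Let $X$ be a bimodule, let $g\in X$ be central, and let $\N$ be a weak* closed invariant subspace of $\M$. Then $\W=\dcl{g\N}$ has a decomposition as in Definition \ref{def:col}, with $\dcl{\,\cdot\,}$ in place of $[\,\cdot\,]_\alpha$ throughout. If $X=L^\alpha$ with $\alpha$ continuous, no replacement is needed.
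\end{lemma}

\begin{proof}
Take $u_i$ and $\Z_1$ from Lemma \ref{lem:BL}, and put $\Z=\dcl{g\Z_1}$ and $H=\dcl{g\Hi}$. By Lemma \ref{lem:d}, $u_i^*\Z=\{0\}$ and
\[
g\Z_1\Ho\subseteq\Z\Ho\subseteq\dcl{g\Z_1\Ho}=\Z .
\]
Thus $\Z=\dcl{\Z\Ho}$. The same lemma gives $u_iH\subseteq\dcl{gu_i\Hi}\subseteq\W$ and $\W=\dcl{g\Z_1\cup\bigcup_igu_i\Hi}$, which proves (c). All the closures involved are closures of invariant subspaces, so the last assertion follows from Theorem \ref{thm:lattice}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a continuous unitarily invariant $p$-norm on $\M$. There is a central operator $g\ge I$ in $L^\alpha$, independent of $\Hi$, such that a closed subspace $\W$ of $L^\alpha$ is invariant if and only if
\[
\W=\colsum{u_i[g\Hi]_\alpha}.
\]
The same holds for the $d$-closed subspaces of an arbitrary bimodule, with $\dcl{\,\cdot\,}$ in place of $[\,\cdot\,]_\alpha$.
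\end{theorem}

\begin{proof}
By Proposition \ref{prop:closable}, $L^\alpha$ is a bimodule. Theorem \ref{thm:density} provides a central weight $g$ for any bimodule. If $\W$ is invariant, Theorem \ref{thm:lattice} and Lemma \ref{lem:decomp} give the decomposition. Conversely, each summand is invariant; for $\Z$ this holds because $\Ho$ is an ideal of $\Hi$.
\end{proof}

\begin{theorem}\label{thm:iff}
For a closable unitarily invariant $p$-norm $\alpha$ on $\M$, the following are equivalent.
\begin{enumerate}
\item Every closed invariant subspace of $L^\alpha$ has the form \eqref{eq:B}.
\item $\alpha$ is continuous and $\D\cap[\Ho]_\alpha=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and take $e_k$ as in Theorem \ref{thm:szego}. Let $\W$ be closed and invariant. It is $d$-closed, so $\N=\W\cap\M$ is weak* closed by Lemma \ref{lem:d}. If $x\in\W$, then $xe_k\in\Ll$ has cutoffs $a_n$, and $xe_ka_n\in\N$. Hence $xe_k\in\dcl{\N}$ for each $k$, and so $x\in\dcl{\N}$. Thus $\W=\dcl{\N}$, and Lemma \ref{lem:decomp} with $g=I$ gives (1).

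Now assume (1). We prove the two parts of (2) in turn.

\emph{The Szeg\H o condition.} Let $d\in\D$ and $b_n\in\Ho$ with $\alpha(b_n-d)\to0$. Suppose that $\W$ has the form \eqref{eq:B}. For $a\in\Hi$ we have $u_ia\in\W\cap\M$, so $u_iad=\lim_nu_iab_n\in[\W\Ho]_\alpha$. Also $\Z d\subseteq\Z\subseteq[\W\Ho]_\alpha$. Therefore
\begin{equation}\label{eq:Wd}
\W d\subseteq[\W\Ho]_\alpha .
\end{equation}
Apply this to $\W=[g\Hi]_\alpha$, where $g$ is a weight. We get $gd\in[g\Ho]_\alpha$, so $d\in[\Ho]_{\log}\cap\M=\Ho$. Hence $d=\Phi(d)=0$.

\emph{Continuity.} Suppose that $\alpha$ is not continuous. Choose projections $q_n$ with $\tau(q_n)\le2^{-n}$ and $\inf_n\alpha(q_n)>0$. The projections $r_n=\bigvee_{m\ge n}q_m$ decrease to $0$, and $\inf_n\alpha(r_n)>0$. Since $\alpha$ is closable, $(r_n)$ is not $\alpha$-Cauchy. Taking suitable differences, we find $\varepsilon>0$ and orthogonal projections $f_1,f_2,\dots$ with
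\[
\alpha(f_k)\ge\varepsilon,\qquad\tau(f_k)\le2^{-k}.
\]
Fix a free ultrafilter $\omega$ on $\mathbb N$, and put
\[
\W=\{x\in H^\alpha:\lim_{k\to\omega}\alpha(f_kx)=0\}.
\]
This is a closed invariant subspace, so it has the form \eqref{eq:B}.

We first show that $\Z=\{0\}$. Let $a_n$ be cutoffs for $y=\sum_kkf_k\in L^2$. Then $\|f_ka_n\|\le\|ya_n\|/k$, so $a_n\in\W$. Since $\Z=[\Z\Ho]_\alpha\subseteq[\Ho]_\alpha$, the projection $P=I-\sum_iu_iu_i^*$ satisfies $Pa_n\in[\Ho]_\alpha\cap\M$. This space equals $\Ho$, by the Szeg\H o condition and Theorem \ref{thm:szego}. Hence $\tau(P)=\lim_n\tau(Pa_n)=0$, and $\Z=P\W=\{0\}$.

Only countably many $u_i$ are nonzero, and each lies in $\W$. A diagonal argument gives an infinite set $S\subseteq\mathbb N$ such that, for every $i$, $\alpha(f_ku_i)\to0$ as $k\to\infty$ in $S$. After splitting $S$ into two infinite parts and keeping one, we may assume that $S\notin\omega$. As $\W$ is the closed span of the spaces $u_i\Hi$,
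\begin{equation}\label{eq:S}
\lim_{k\in S,\ k\to\infty}\alpha(f_kx)=0\qquad(x\in\W).
\end{equation}
Let $v=I-\sum_{k\notin S}(1-1/k)f_k$. Then $v^{-1}\in L^2$, so Lemma \ref{lem:known}(iv) gives $v=aw$ with $a\in\Hi$ and $w$ unitary. Thus $\alpha(f_ka)=\alpha(f_kv)$ for all $k$. For $k\notin S$ this is at most $\alpha(I)/k$, so $a\in\W$. For $k\in S$ it is at least $\varepsilon$, which contradicts \eqref{eq:S}.
\end{proof}

\subsection{Applications and an example}

\begin{corollary}\label{cor:det}
Let $\alpha$ be a continuous unitarily invariant $p$-norm on $\M$. If there is a constant $C$ with $\Delta(x)\le C\alpha(x)$ for all $x\in\M$, then every closed invariant subspace of $L^\alpha$ has the form \eqref{eq:B}. The converse holds when the center of $\D$ is finite dimensional.
\end{corollary}

\begin{proof}
Let $g$ be a central weight. The inequality gives $\Delta(\min(g,n))\le C\alpha(g)$ for all $n$, so $\tau(\log g)<\infty$. Now apply \eqref{eq:good} and Theorems \ref{thm:szego} and \ref{thm:iff}.

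For the converse, the projections $e_k$ of Theorem \ref{thm:szego} can be taken finite in number. The inclusion $L^\alpha\to\Ll$ is then continuous. Since $\Delta(x)\le\exp\|x\|_{\log}$, the homogeneous function $\Delta$ is bounded on an $\alpha$-ball.
\end{proof}

The hypothesis $\alpha(x)\ge\tau(w|x|)$ of \cite{FHL2} implies $\alpha(x)\ge\Delta(w)\Delta(x)$. So the first half of the corollary contains the main theorems of \cite{CHS} and \cite{FHL2}.

\begin{corollary}
Let $\alpha$ be a continuous unitarily invariant $p$-norm on $L^\infty(\mathbb T)$, and let $g$ be a weight for $L^\alpha$. The closed subspaces $\W$ of $L^\alpha$ with $z\W\subseteq\W$ are the spaces $\chi_EL^\alpha$, with $E$ measurable, and the spaces $\psi[g\Hi]_\alpha$, with $|\psi|=1$ a.e.
\end{corollary}

\begin{proof}
Fej\'er means converge boundedly, so $z\W\subseteq\W$ implies $\W\Hi\subseteq\W$. The weak* closed invariant subspaces of $L^\infty(\mathbb T)$ are the spaces $\chi_EL^\infty$ and $\psi\Hi$. Apply Theorem \ref{thm:lattice}.
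\end{proof}

\begin{example}\label{ex:gap}
Let $\M=M_2(L^\infty(\mathbb T^2))$ with its usual trace, and use angular coordinates $s,t\in(-\pi,\pi]$. Let $\Hi$ consist of the upper triangular matrices whose first diagonal entry is analytic in $t$ and whose second is analytic in $s$. This is a finite maximal subdiagonal subalgebra, and $\D$ consists of the matrices $\operatorname{diag}(d_1(s),d_2(t))$.

For a function $0<w\le1$, let $\alpha(x)=\tau(w|x|)$. Then $g=1/w$ is a central weight. By \eqref{eq:good} and Theorem \ref{thm:szego}, the Szeg\H o condition holds if and only if $\log w$ is integrable on almost every horizontal circle and almost every vertical circle.

For $w=\exp(-1/|s|)$, therefore, some closed invariant subspace is not of the form \eqref{eq:B}. For $w=\exp(-1/(s^2+t^2))$, all of them are. In the second case $\Delta(\min(g,n))\to\infty$ while $\alpha(\min(g,n))\le1$, so the hypothesis of \cite{FHL2} fails. Moreover, $\tau$ is the only normal tracial state preserved by $\Phi$, because the density of such a state is central and affiliated with $\D$, and hence is constant.
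\end{example}

\section{Beurling's theorem for semifinite von Neumann algebras}

In this section $\tau$ is a faithful normal semifinite trace. The algebra $\Hi$ is defined as in the introduction, with the added requirement that $\tau$ be semifinite on $\D$. Now $\Mt$ denotes the $\tau$-measurable operators, and $\Ll$ is defined by the same formula as before.

Let $\F$ be the ideal of elements of $\M$ whose support has finite trace, and let $\E$ be the set of nonzero projections in $\D\cap\F$. For $e\in\E$, the algebra $e\Hi e$ is a finite maximal subdiagonal subalgebra of $e\M e$. Fix a unitarily invariant $p$-norm $\alpha$ on $\F$ that is continuous on $q\M q$ for each projection $q\in\F$. Let $L^\alpha$ be the completion of $\F$, and put $H^\alpha=[\Hi\cap\F]_\alpha$.

\subsection{Reduction to finite corners}

As in \cite{Sag,LS}, we work in the corners $e\M e$, $e\in\E$. The identities $\alpha(x)=\alpha(|x|)=\alpha(x^*)$ give the following four facts.

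\begin{enumerate}
\item[(R1)] \emph{Let $x\in L^\alpha$. If projections $q_\nu$ increase to $q$, then $q_\nu x\to qx$ and $xq_\nu\to xq$. If $a_n\to a$ boundedly in $\M e$, then $a_nx\to ax$ and $xa_n\to xa$.}

For $x\in\F$, the operators $|(q-q_\nu)x|$, $|(q-q_\nu)x^*|$ and $|a_n-a|$ lie in a fixed finite corner, where Proposition \ref{prop:closable} applies. The general case follows by density.

\item[(R2)] \emph{The spaces $L^\alpha e=[\M e]_\alpha$ embed continuously in $\Mt$, compatibly with each other and with multiplication by $\M$.}

Continuity follows from Proposition \ref{prop:closable} applied to $|x|\in e\M e$. Injectivity is proved as in that proposition, with $q_n\le e$. Compatibility follows by continuity.

\item[(R3)] \emph{If $x=xe\in\Ll$, there are cutoffs $a_n\in e\Hi e$ with $a_n\to e$ boundedly and $xa_n\in\M$.}

Apply Lemma \ref{lem:cutoff} to $|x|/n$ in $e\M e$.

\item[(R4)] \emph{There is a central operator $g\ge I$ with $ge\in L^\alpha e$ and $g^{-1}L^\alpha e\subseteq\Ll$.}

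The center of $e\M e$ is the compression of the center of $\M$. So Theorem \ref{thm:density} gives a central $g\ge I$ with $ge\in L^\alpha e$ and $\|g^{-1}x\|_{p/2}=\|g^{-1}|x|\|_{p/2}\le C\alpha(x)$ for $x\in\M e$. The inequality extends to $L^\alpha e$.
\end{enumerate}

An operator $g$ as in (R4) is called a \emph{weight at $e$}. For $y\in\M e$ we have $gy=y(ge)\in L^\alpha e$. The next lemma adapts the wandering vector argument of \cite{NW,BL2}.

\begin{lemma}\label{lem:wandering}
Let $\W$ be a closed invariant subspace of $L^\alpha$, and put $\W_0=[\W\Ho]_\alpha$. Suppose that $e\in\E$, that $\W e\not\subseteq\W_0$, and that $g$ is a weight at $e$. Then there is a nonzero partial isometry $u$ with $u^*u\in e\D e$, $gu\in\W$ and $uu^*\W=[gu\Hi]_\alpha$.
\end{lemma}

\begin{proof}
Put $\N=\{y\in\M e:gy\in\W\}$ and $\N_0=\{y\in\M e:gy\in\W_0\}$. Suppose that $y_n\in\N$ converge in $L^2$ to $y\in\M$. Lemma \ref{lem:cutoff}, applied to $|y_n-y|$, gives $a_n\in e\Hi e$ with $y_na_n\to y$ boundedly. So $y\in\N$ by (R1). Thus $[\N]_2\cap\M=\N$, and likewise $[\N_0]_2\cap\M=\N_0$.

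Choose $x\in\W e\setminus\W_0$ and cutoffs $a_n$ for $g^{-1}x$. Since $xa_n\to x$, some $g^{-1}xa_n$ lies in $\N\setminus\N_0$. Hence $K=[\N]_2\ominus[\N_0]_2$ contains a vector $\xi\ne0$.

For $a\in e\Ho e$ we have $\xi a\in[\N_0]_2$, so $\tau(\xi^*\xi a)=0$. The self-adjoint element $\xi^*\xi-\Phi(\xi^*\xi)$ therefore annihilates $e\Hi e$ and its adjoint, and so it is zero. Thus $|\xi|$ is affiliated with $e\D e$. Since $K$ is a right $e\D e$-module, for small $\varepsilon>0$ it contains the nonzero partial isometry
\[
u=\xi\,|\xi|^{-1}\chi_{[\varepsilon,\infty)}(|\xi|).
\]
We have $u^*u\in e\D e$, $u\in\N$ and $u\perp\N_0$. In particular, $[gu\Hi]_\alpha\subseteq uu^*\W$.

For the reverse inclusion, it suffices by (R1) to consider $x\in\W f$ with $e\le f\in\E$. Write $u^*x=|x^*u|v$ in polar form. Then $|x^*u|=u^*xv^*\in L^\alpha e$, so $g^{-1}u^*x\in\Ll$. Let $b_n\in f\Hi f$ be cutoffs for this operator. Fix $n$, and put
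\[
x'=xb_n\in\W,\qquad y=g^{-1}u^*x'\in e\M f .
\]
Let $a\in f\Ho f$, and take cutoffs $c_m\in e\Hi e$ for $g^{-1}x'ae$. Then $g^{-1}x'ac_m\in\N_0$, so
\[
\tau(ya)=\tau(yae)=\lim_m\tau(yac_m)=\lim_m\tau(u^*g^{-1}x'ac_m)=0 .
\]
By Lemma \ref{lem:known}(iii) in $f\M f$, we get $y\in\Hi$. Hence $uu^*xb_n=(gu)y\in gu\Hi$. Letting $n\to\infty$ gives $uu^*x\in[gu\Hi]_\alpha$.
\end{proof}

\subsection{Main results in the semifinite case}

Column sums are understood as in (a)--(c) of Definition \ref{def:col}, with the indicated summands.

\begin{theorem}\label{thm:semi}
Let $\{e_k\}$ be an orthogonal family in $\E$ with sum $I$, and let $g_k$ be a weight at $e_k$. Every closed invariant subspace of $L^\alpha$ has the form
\[
\W=\colsum{[g_{k(i)}u_i\Hi]_\alpha},\qquad u_i^*u_i\le e_{k(i)} .
\]
\end{theorem}

\begin{proof}
By Zorn's lemma, choose a maximal family of nonzero partial isometries $u_i$ with orthogonal ranges such that, for suitable indices $k(i)$,
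\[
u_i^*u_i\in e_{k(i)}\D e_{k(i)},\qquad u_iu_i^*\W=[g_{k(i)}u_i\Hi]_\alpha\subseteq\W .
\]
Put $P=I-\sum_iu_iu_i^*$ and $\Z=P\W$. By (R1), $\Z\subseteq\W$, and $\W$ is the closed span of $\Z$ and the spaces $u_iu_i^*\W$. The space $\Z=\{x\in\W:Px=x\}$ is closed and invariant, and $u_i^*\Z=\{0\}$.

Suppose that $\Z\ne[\Z\Ho]_\alpha$. By (R1), $\Z e_k\not\subseteq[\Z\Ho]_\alpha$ for some $k$. Lemma \ref{lem:wandering}, applied to $\Z$, gives a partial isometry $u$ with $g_ku\in\Z$. Then $u=Pu$, so $uu^*\W=uu^*\Z=[g_ku\Hi]_\alpha\subseteq\W$. This contradicts maximality.
\end{proof}

\begin{theorem}\label{thm:semiiff}
The following are equivalent.
\begin{enumerate}
\item Every closed invariant subspace of $L^\alpha$ has the form \eqref{eq:B}.
\item $\D\cap\F\cap[\Ho\cap\F]_\alpha=\{0\}$.
\item There is an orthogonal family $\{e_k\}$ in $\E$ with sum $I$ such that $L^\alpha e_k\subseteq\Ll$ for all $k$.
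\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $d$ belong to the intersection in (2). Choose $e\in\E$ with $d=ede$, and let $g$ be constructed as in (R4). The proof of \eqref{eq:Wd} applies, with $a\in\Hi\cap\F$, to $\W=[ge\Hi]_\alpha$. Multiplying on the right by $e$, we obtain $gd\in[ge\Ho e]_\alpha$. Corollary \ref{cor:log} in $e\M e$ now gives $d\in e\Ho e$, so $d=0$.

(2)$\Rightarrow$(3). Write $I$ as an orthogonal sum of projections $e\in\E$. The Szeg\H o condition holds in each $e\M e$. By Theorem \ref{thm:szego}, $e$ is an orthogonal sum of projections $e'\in\E$ with $eL^\alpha e'\subseteq\Ll$. If $x\in L^\alpha e'$, then $|x|\in eL^\alpha e'$, so $x\in\Ll$.

(3)$\Rightarrow$(1). The identity is a weight at each $e_k$. Apply Theorem \ref{thm:semi} with $g_k=I$. The space $u_iH^\alpha=\{x:x=u_iu_i^*x,\ u_i^*x\in H^\alpha\}$ is closed, so it equals $[u_i\Hi]_\alpha$.
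\end{proof}

If $\alpha$ dominates a multiple of $\|\cdot\|_1$ on each finite corner, then $L^\alpha e\subseteq L^1$ for all $e\in\E$, and (3) holds. Condition (3) also holds for $\alpha=\|\cdot\|_q$, $0<q<\infty$. After passing to adjoints, Theorem \ref{thm:semiiff} therefore contains the main theorem of \cite{LS}, and that of \cite{Sag} for finite exponents.

\end{document}
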